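\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\begin{frontmatter}
\title{On the Existence of Fat Lehman Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Square $0,1$ matrices $A$ and $B$ satisfying $AB^T=J+kI$ for a positive integer $k$ are called \emph{Lehman matrices}. They underlie the minimal obstructions to the integrality of set covering polyhedra. The known infinite families are those with $k=1$ (\emph{thin} matrices) and the incidence matrices of projective planes, and Cornu\'ejols, Guenin and Tun\c{c}el \cite{cgt} asked whether there are any others. We answer this question by constructing, for every prime power $q$, a pair of Lehman matrices of order $2q^2$ with row sums $q+1$ and $2q-1$ and with $k=q-1$. We characterise these matrices as the extremal case of a Moore-type bound, and show that for $q\geq 3$ none of them is the core of a minimally nonideal clutter.
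\end{abstract}

\begin{keyword}
Lehman matrices, projective planes, Moore graphs, minimally nonideal clutters
\end{keyword}
\end{frontmatter}

\section{Introduction}
Suppose that monitors are to be installed at some of the nodes of a network, and that a monitor watches its own node and all adjacent ones. What is the cheapest way to watch every node? This is an instance of the \emph{set covering problem}, in which we seek a set of least cost meeting every member of a given family. The problem is hard in general, but for some families, called \emph{ideal}, it is solved by its linear programming relaxation for every choice of nonnegative costs.

A theorem of Lehman \cite{lehman} describes the families which only just fail to be ideal. Apart from one degenerate class, each of them contains a square \emph{core} whose incidence matrix $A$ satisfies
\begin{equation}
\label{eqn:lehman}
AB^T=J+kI
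\end{equation}
for some $0,1$ matrix $B$ and positive integer $k$. The same equation had been studied by Bridges and Ryser \cite{bridges-ryser} as a generalisation of the equation $AA^T=J+kI$ of a projective plane. Its solutions are known as \emph{Lehman matrices}; they are \emph{thin} if $k=1$ and \emph{fat} otherwise.

Thin matrices are plentiful (see \cite{cgt}, \cite{mpr} and \cite{wang}). Fat ones have been much harder to find. Projective planes provide the only infinite family in the literature, and Moore graphs provide a few sporadic examples \cite[Section 1.2]{mpr}. In 2009, Cornu\'ejols, Guenin and Tun\c{c}el \cite{cgt} asked whether thin matrices and projective planes are the only infinite families of Lehman matrices. We show that they are not. The new family comes from the monitoring problem above, and is verified by counting the neighbours of a vertex in the distance layers around another vertex.

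Section~\ref{sec:background} fixes notation and collects the results that we need. In Section~\ref{sec:family} we construct the family and characterise it among the closed neighbourhood matrices of bipartite graphs. The same count gives two sporadic fat matrices, one of which has only three ones in each row. Section~\ref{sec:cores} shows that the fat members of the family do not occur as cores in Lehman's theorem. Some remaining questions are listed in Section~\ref{sec:conclusion}.

\section{Background}
\label{sec:background}
\subsection{Notation}
We write $I$ for the identity matrix and $J$ for the all-ones matrix. Two matrices are \emph{isomorphic} if one is obtained from the other by permuting rows and, independently, columns.

Graphs are finite and simple. For a vertex $v$ of a graph $G$, \emph{layer $i$} around $v$ is the set $G_i(v)$ of vertices at distance $i$ from $v$. We write $N(v)=G_1(v)$ and $R_v=N(v)\cup\{v\}$. The \emph{closed neighbourhood matrix} of $G$ has as its rows the incidence vectors of the sets $R_v$; it is the adjacency matrix plus $I$.

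A \emph{clutter} $\mathcal C$ on a finite set $V$ is a family of subsets of $V$, its \emph{members}, none of which contains another. A subset of $V$ is a \emph{cover} if it meets every member, and we call it \emph{heavy} if it contains a member. The minimal covers form a clutter $b(\mathcal C)$, the \emph{blocker} of $\mathcal C$. Since $b(b(\mathcal C))=\mathcal C$, passing to the blocker interchanges covers and heavy sets.

The clutter $\mathcal C$ is \emph{ideal} if every vertex of the polyhedron
\[ \Big\{x\in\mathbb R^V : x\geq 0 \text{ and } \sum_{v\in C}x_v\geq 1 \text{ for all } C\in\mathcal C\Big\} \]
is integral. To \emph{delete} $v$, we remove it from $V$ and discard the members containing it. To \emph{contract} $v$, we remove it from $V$ and from every member, and keep the minimal sets that result. A clutter is \emph{minimally nonideal} if it is not ideal, but becomes ideal after any non-empty sequence of deletions and contractions. See \cite{cornuejols} for an account of these notions.

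\subsection{Lehman matrices}
A pair $(A,B)$ of $n\times n$ matrices with entries in $\{0,1\}$, where $n>1$, is a \emph{Lehman pair with parameter $k$} if it satisfies (\ref{eqn:lehman}) for the positive integer $k$. Transposing shows that $(B,A)$ is then a Lehman pair too. Regarding rows as sets, the condition says that each row of $A$ has a \emph{mate}: a set meeting that row in $k+1$ elements and every other row of $A$ in exactly one.

\begin{theorem}[See \cite{bridges-ryser}]
\label{thm:bridgesryser}
If $(A,B)$ is a Lehman pair of order $n$ with parameter $k$, then all rows and columns of $A$ have the same sum $r$, all rows and columns of $B$ have the same sum $s$, and $rs=n+k$.
\end{theorem}

We say that the pair has \emph{type} $(n,r,s;k)$. Notice that $1\leq k\leq r-1$ and $k\equiv -n \pmod r$, so $A$ determines $k$. As $J+kI$ is invertible, $A$ also determines $B$.

A projective plane of order $k$ gives a pair of type $(k^2+k+1,k+1,k+1;k)$ with $B=A$. The adjacency matrix of a Moore graph of diameter two and degree $d$ satisfies $A(A+I)=J+(d-1)I$, so the Petersen and Hoffman--Singleton graphs give types $(10,3,4;2)$ and $(50,7,8;6)$ \cite{cgt}. In the same way, the mixed Moore graphs of Bos\'ak \cite{bosak} and J{\o}rgensen \cite{jorgensen}, which satisfy $A(A+I)=J+2I$, give types $(18,4,5;2)$ and $(108,10,11;2)$. In all of these fat examples, $|r-s|\leq 1$. Our main aim is to settle the following.

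\begin{problem}[See {\cite[Question 1]{cgt}}]
\label{prob:cgt}
Is there an infinite family of Lehman matrices which are neither thin nor incidence matrices of projective planes?
\end{problem}

Finally, we state the form of Lehman's theorem used in Section~\ref{sec:cores}. A \emph{degenerate projective plane} is a clutter of the form $\{\{1,\dots,t\},\{0,1\},\dots,\{0,t\}\}$ with $t\geq2$.

\begin{theorem}[See {\cite{lehman} or \cite[Chapter 4]{cornuejols}}]
\label{thm:lehman}
Let $\mathcal C$ be a minimally nonideal clutter on $n$ elements which is not a degenerate projective plane. Then $b(\mathcal C)$ is minimally nonideal, and each of $\mathcal C$ and $b(\mathcal C)$ has exactly $n$ members of minimum size. Suitably ordered, these two families are the rows of a Lehman pair.
\end{theorem}

The two matrices of this pair are the \emph{cores} of $\mathcal C$ and $b(\mathcal C)$. The only fat cores recorded in \cite{cgt} come from the Fano plane and the Petersen graph. Mayhew, Pivotto and Royle \cite{mpr} proved that the projective plane of order three is not a core.

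\section{An infinite family of fat Lehman matrices}
\label{sec:family}
\subsection{Technical lemmas and definitions}
In a Moore graph of diameter two, the set $N(v)$ is a mate of $R_v$. In a larger graph of girth at least five, $N(v)$ still meets $R_u$ correctly whenever $u$ is within distance two of $v$. The next lemma gives conditions under which layer $4$ takes care of the remaining vertices.

\begin{lemma}
\label{lem:layers}
Let $G$ be a $d$-regular graph, $d\geq2$, with girth at least five and diameter at most four. Suppose that, for all $v$, each vertex of $G_3(v)$ has exactly one neighbour in $G_4(v)$.
\begin{enumerate}[label=(\alph*)]
\item If every $G_4(v)$ is an independent set, then the closed neighbourhood matrix of $G$ is a Lehman matrix with parameter $d-1$. The mate of $R_v$ is $G_1(v)\cup G_4(v)$.
\item If every $G_4(v)$ induces a $1$-regular graph, then the adjacency matrix of $G$ is a Lehman matrix with parameter $d-1$. The mate of $N(v)$ is $\{v\}\cup G_1(v)\cup G_4(v)$.
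\end{enumerate}
\end{lemma}
\begin{proof}
Fix $v$ and let $u\in G_i(v)$. We find the intersection of the row indexed by $u$ with the proposed mate indexed by $v$.
\begin{itemize}
\item If $i=0$, the intersection is $G_1(v)$, which has $d$ elements.
\item If $i=1$, then $u$ has no neighbour in layer $1$, as $G$ has no triangle. The intersection is $\{u\}$ in (a) and $\{v\}$ in (b).
\item If $i=2$, it consists of the neighbours of $u$ in layer $1$. There is exactly one, as $G$ has no $4$-cycle.
\item If $i=3$, it consists of the unique neighbour of $u$ in layer $4$.
\item If $i=4$, it consists of $u$ in (a), and of the unique neighbour of $u$ in layer $4$ in (b). \qedhere
\end{itemize}
\end{proof}

Let $q\geq2$. A \emph{biaffine graph of degree $q$} is a bipartite graph in which each side is partitioned into $q$ \emph{classes} of size $q$, such that
\begin{enumerate}[label=(B\arabic*)]
\item each vertex has exactly one neighbour in each class on the other side;
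\item any two vertices on the same side and in different classes have exactly one common neighbour.
\end{enumerate}
By (B1), the graph is $q$-regular, and two vertices of the same class have no common neighbour. We write $K(v)$ for the class of $v$, and define
\[ M_v=N(v)\cup\big(K(v)\setminus\{v\}\big). \]

These graphs are classical: they are the distance-regular antipodal $q$-fold covers of $K_{q,q}$, and correspond to projective planes with a chosen incident point and line (see \cite{gardiner} and \cite{bcn}). We recall the correspondence. Given a point $p$ on a line $\ell$ in a projective plane of order $q$, remove all points on $\ell$ and all lines through $p$. Classify the remaining points by the line joining them to $p$, and the remaining lines by the point in which they meet $\ell$. The incidence graph of what remains satisfies (B1) and (B2). Conversely, given a biaffine graph, add for each class a vertex adjacent to the members of that class. Then add two further adjacent vertices, one on each side, and join each of them to the $q$ vertices just added on the opposite side. This recovers the incidence graph of a projective plane of order $q$.

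For a prime power $q$, we may take the points to be the pairs $(x,y)\in\mathbb F_q^2$ and the lines to be the sets $y=mx+b$. Points are then classified by $x$ and lines by their slope $m$.

The device of adding structure inside the classes of a biaffine graph is familiar from the degree/diameter problem, where it produces the Hoffman--Singleton graph and the graphs of McKay, Miller and \v{S}ir\'a\v{n} (see \cite{mms} and \cite{hafner}). Here each class $K(v)$ is shared between two different sets: $v$ goes to $R_v$ and the other $q-1$ vertices go to $M_v$.

\subsection{Lehman pairs of type $(2q^2,q+1,2q-1;q-1)$}
For a biaffine graph $G$, let $A_G$ be its closed neighbourhood matrix, and let $B_G$ be the matrix whose rows are the incidence vectors of the sets $M_v$.

\begin{theorem}
\label{thm:main}
If $G$ is a biaffine graph of degree $q$, then $(A_G,B_G)$ is a Lehman pair of type
\[ (2q^2,\;q+1,\;2q-1;\;q-1). \]
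In particular, such a pair exists for every prime power $q$.
\end{theorem}
\begin{proof}
The graph $G$ is bipartite and no two vertices have two common neighbours, so its girth is at least six. Fix a vertex $v$. By (B1) and (B2), layer $2$ consists of the vertices on the same side as $v$ which are not in $K(v)$. By (B1), every vertex on the other side has a neighbour in layer $2$, and so lies in layer $1$ or layer $3$. It follows that $G_4(v)=K(v)\setminus\{v\}$, which is an independent set, and that $G$ has diameter four.

A vertex in layer $3$ has exactly one neighbour in $K(v)$ by (B1), and this neighbour is not $v$. Hence Lemma~\ref{lem:layers}(a) applies, and the mate of $R_v$ is $M_v$. Finally, $|R_v|=q+1$ and $|M_v|=2q-1$.
\end{proof}

For $q=2$, the graph $G$ is the $8$-cycle and the pair is thin. For $q=3$, it is the Pappus graph, and the type is that given by Bos\'ak's graph. For every $q\geq3$ the pair is fat. It does not consist of incidence matrices of a projective plane, since $2q^2$ is even and $k^2+k+1$ is odd. This answers Problem~\ref{prob:cgt}.

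\begin{corollary}
\label{cor:answer}
There are infinitely many Lehman matrices which are neither thin nor incidence matrices of projective planes. Moreover, $s-r$ is unbounded over fat Lehman pairs, and there are infinitely many $k\geq 2$ for which a Lehman pair with parameter $k$ exists but a projective plane of order $k$ does not.
\end{corollary}
\begin{proof}
The first claim has just been shown, and the pairs of Theorem~\ref{thm:main} have $s-r=q-2$. There are infinitely many primes $q\equiv7\pmod 8$, and for these $k=q-1\equiv6\pmod8$. Such a $k$ is not a sum of two squares. By the Bruck--Ryser theorem \cite{bruck-ryser}, if the order of a projective plane is congruent to $1$ or $2$ modulo $4$, then it is a sum of two squares.
\end{proof}

Different graphs give different matrices, even though rows and columns may be permuted independently.

\begin{lemma}
\label{lem:iso}
Let $G$ and $H$ be biaffine graphs. If $A_G$ and $A_H$ are isomorphic, then so are $G$ and $H$.
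\end{lemma}
\begin{proof}
Suppose that $PA_GQ=A_H$ for permutation matrices $P$ and $Q$. Then $(A_H,PB_GQ)$ is a Lehman pair, so $PB_GQ=B_H$. Since $R_v\setminus M_v=\{v\}$, the diagonal is precisely the set of positions at which $A_G$ has a one and $B_G$ has a zero. The same holds for $H$, so $PQ=I$ and $A_H=PA_GP^T$.
\end{proof}

A biaffine graph determines its projective plane up to duality. Thus the number of non-isomorphic matrices $A_G$ of order $2q^2$ is at least half the number of projective planes of order $q$. The latter number is not bounded by any polynomial in $q$ \cite{kantor-williams}.

Lemma~\ref{lem:layers} also yields two sporadic examples, which we have not seen recorded as Lehman matrices. The first has $r=3$ and $k=2$, like the Fano plane and the Petersen graph.

\begin{corollary}
\label{cor:sporadic}
There are Lehman pairs of types $(28,3,10;2)$ and $(32,6,6;4)$.
\end{corollary}
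\begin{proof}
The Coxeter graph, on $28$ vertices, and the Wells graph, on $32$ vertices, are distance-regular with intersection arrays $\{3,2,2,1;1,1,1,2\}$ and $\{5,4,1,1;1,1,4,5\}$, respectively \cite{bcn}. Both therefore have diameter four and girth at least five, and each vertex in layer $3$ has one neighbour in layer $4$. A vertex in layer $4$ has $3-2=1$ neighbour in its own layer in the Coxeter graph, and $5-5=0$ in the Wells graph. Apply parts (b) and (a) of Lemma~\ref{lem:layers}, respectively.
\end{proof}

\subsection{A Moore-type bound}
We next show that the graphs of Theorem~\ref{thm:main} are exactly the extremal graphs for a natural lower bound.

\begin{theorem}
\label{thm:bound}
Let $G$ be a bipartite graph on $n$ vertices whose closed neighbourhood matrix is a Lehman matrix with parameter $k$. Then $G$ is $(k+1)$-regular and $n\geq2(k+1)^2$. Equality holds if and only if $G$ is a biaffine graph.
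\end{theorem}
\begin{proof}
By Theorem~\ref{thm:bridgesryser}, $G$ is regular, say of degree $d$. Since $d\geq k\geq1$, both sides have the same size $m$. Fix a vertex $v$ and let $M$ be the mate of $R_v$. Suppose that $M$ has $\alpha$ vertices on the side of $v$ and $\beta$ on the other side. Summing $|R_u\cap M|$ over the vertices $u$ of each side in turn gives
\[ \alpha+d\beta=m+k \quad\text{and}\quad \beta+d\alpha=m. \]
Hence $(d-1)(\beta-\alpha)=k$, and so $k\geq d-1$. On the other hand, $|R_v\cap M|\geq 2$, so $M$ contains a neighbour $u$ of $v$. As $|R_u\cap M|=1$, we have $v\notin M$, and therefore $k+1\leq d$. We conclude that $d=k+1$, that $N(v)\subseteq M$ and that $\alpha=\beta-1$. In particular $\beta\geq d$, and
\[ m=\beta+d(\beta-1)\geq d^2. \]

Biaffine graphs attain this bound by Theorem~\ref{thm:main}. Conversely, suppose that $m=d^2$, so that $\beta=d$ and $\alpha=d-1$ for every choice of $v$. Since $N(v)\subseteq M$, each vertex of $G_2(v)$ has exactly one neighbour in $N(v)$, and does not itself lie in $M$. Thus $|G_2(v)|=d(d-1)$. Let $K(v)$ be the set of the $d$ remaining vertices on the side of $v$, including $v$. Comparing sizes gives $M=N(v)\cup(K(v)\setminus\{v\})$.

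Now every vertex $u$ on the other side has exactly one neighbour in $K(v)$. Indeed, if $u\in N(v)$ then its neighbours other than $v$ lie in $G_2(v)$, and otherwise the claim follows from $|R_u\cap M|=1$. Hence no two vertices of $K(v)$ have a common neighbour, so $K(v')=K(v)$ for all $v'\in K(v)$. The sets $K(v)$ therefore partition each side into $d$ classes of size $d$, and we have verified (B1) and (B2).
\end{proof}

\section{The non-existence of minimally nonideal extensions}
\label{sec:cores}
Given the shortage of known fat cores, it is natural to ask whether Theorem~\ref{thm:main} supplies new ones. We show that it does not. It is not enough to examine the rows of $A_G$ alone, since a clutter with this core may have many larger members. Following the treatment of projective planes in \cite{mpr}, we use triangles to force such members. We begin with a standard consequence of linear programming duality. For a weight function $w$, we write $w(S)=\sum_{z\in S}w(z)$.

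\begin{lemma}
\label{lem:packing}
Let $\mathcal C$ be a minimally nonideal clutter on $V$, let $Z$ be a proper subset of $V$, and let $w$ assign positive weights to the elements of $Z$. Suppose that $w(D\cap Z)\geq\tau>0$ for every cover $D$. Then there is a random member $C\subseteq Z$ such that $\Pr(z\in C)\leq w(z)/\tau$ for all $z\in Z$. If $D$ is a cover with $w(D\cap Z)=\tau$, then $|C\cap D|=1$ with probability one.
\end{lemma}
\begin{proof}
The members contained in $Z$ form the clutter obtained by deleting $V\setminus Z$, which is ideal. If $S\subseteq Z$ is a cover of this clutter, then $S\cup(V\setminus Z)$ is a cover of $\mathcal C$, so $w(S)\geq\tau$. By idealness, the minimum of $\sum_z w(z)x_z$ over the corresponding polyhedron is at least $\tau$. Duality gives numbers $y_C\geq0$, indexed by the members $C\subseteq Z$, with $\sum_C y_C\geq\tau$ and $\sum_{C\ni z}y_C\leq w(z)$ for all $z\in Z$. Choose $C$ with probability proportional to $y_C$. If $w(D\cap Z)=\tau$, then $|C\cap D|$ is always at least one and has expectation at most one.
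\end{proof}

\begin{lemma}
\label{lem:three}
Let $\mathcal C$ be a minimally nonideal clutter on $V$. Let $C_1,C_2,C_3$ be heavy sets with union $Z\neq V$ and intersection $E$. Say that distinct elements $a,b\in Z\setminus E$ are \emph{tied} if some cover meets $Z$ in exactly $\{a,b\}$. Let $a_1,a_2,a_3\in Z\setminus E$ be distinct. Suppose that for each $i$ there is a cover $D_i$ such that every element of $D_i\cap Z$ is either tied to $a_i$ or equal to $a_j$ for some $j\neq i$. Then $Z\setminus\{a_1,a_2,a_3\}$ is heavy.
\end{lemma}
\begin{proof}
Give weight two to the elements of $E$ and weight one to the rest of $Z$. A cover meets each of $C_1,C_2,C_3$, so Lemma~\ref{lem:packing} applies with $\tau=2$. The random member contains on average at most $3/2$ of the elements $a_1,a_2,a_3$. Hence there is a member $C\subseteq Z$ containing at most one of them and exactly one element of each tied pair. If $a_i\in C$, then $C$ is disjoint from the cover $D_i$, which is impossible.
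\end{proof}

For the next three lemmas, $G$ is a biaffine graph of degree $q\geq3$. We call the vertices on one side points and those on the other side lines. Both kinds of vertex are elements of $V=V(G)$; for example, $R_\ell$ consists of the line $\ell$ and its $q$ points. If $A_G$ is the core of a minimally nonideal clutter, then every $R_v$ is a member, and every $M_v$ is a cover by Theorem~\ref{thm:lehman} and the uniqueness of mates. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] Any two distinct points lie in a common set $M_u$. We may take $u$ to be the line joining them if their classes differ, and a third point of their class otherwise.
\end{itemize}

A \emph{triangle} consists of three vertices $v_1,v_2,v_3$ on the same side and in different classes, such that no vertex is adjacent to all three. We write $T(v_1,v_2,v_3)$ for the symmetric difference of $R_{v_1}$, $R_{v_2}$ and $R_{v_3}$.

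\begin{lemma}
\label{lem:triangle}
In a minimally nonideal clutter with core $A_G$, the set $T(v_1,v_2,v_3)$ is heavy for every triangle $v_1,v_2,v_3$.
\end{lemma}
\begin{proof}
The two sides play the same role, so we may assume that $v_1,v_2,v_3$ are lines. For $\{h,i,j\}=\{1,2,3\}$, let $a_i$ be the point common to $v_h$ and $v_j$. We apply Lemma~\ref{lem:three} with $C_i=R_{v_i}$ and $D_i=M_{v_i}$. Here $E=\emptyset$, the set $Z\setminus\{a_1,a_2,a_3\}$ is $T(v_1,v_2,v_3)$, and $D_i\cap Z$ is the set of points of $v_i$.

It remains to show that each point $b\neq a_h,a_j$ of $v_i$ is tied to $a_i$. Choose $M_u$ containing $a_i$ and $b$ as in $(*)$. None of $v_1,v_2,v_3$ passes through both points, so $u$ is not one of these lines. By Theorem~\ref{thm:main}, $M_u$ meets each of $C_1,C_2,C_3$ exactly once, and hence $M_u\cap Z=\{a_i,b\}$.
\end{proof}

\begin{lemma}
\label{lem:large}
If $q\geq4$, then $A_G$ is not the core of a minimally nonideal clutter.
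\end{lemma}
\begin{proof}
Suppose otherwise. Choose a line $\ell_0$ and a point $e$ not on it. Since $q\geq4$, there are three lines $\ell_1,\ell_2,\ell_3$ through $e$ which meet $\ell_0$, say in the distinct points $f_1,f_2,f_3$. Write $R_i=R_{\ell_i}$ and $Z=R_0\cup R_1\cup R_2\cup R_3$. Give weight two to the elements of $R_0\setminus\{f_1,f_2,f_3\}$ and weight one to the rest of $Z$. Throughout the proof, $\{h,i,j\}=\{1,2,3\}$.

We claim that $w(D\cap Z)\geq3$ for every cover $D$. If $e\notin D$, then $D$ needs three elements to meet $R_1$, $R_2$ and $R_3$. If $e\in D$ and $w(D\cap Z)\leq2$, then, as $D$ meets $R_0$, we have $D\cap Z=\{e,f_i\}$ for some $i$. But then $D$ misses $T(\ell_0,\ell_i,\ell_j)$, contrary to Lemma~\ref{lem:triangle}. So let $C$ be the random member given by Lemma~\ref{lem:packing} with $\tau=3$.

Fix $i$, and let $p_h$ and $p_j$ be the points of $\ell_h$ and $\ell_j$ in the class of $f_i$. The points $f_i,p_h,p_j$ are distinct, because $e$ is not in this class. Let $p$ be a fourth point of the class. The covers $M_p$, $M_{p_h}$ and $M_{p_j}$ meet $Z$ in
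\[ \{f_i,p_h,p_j\},\qquad \{f_i,\ell_h,p_j\},\qquad \{f_i,p_h,\ell_j\}, \]
respectively. Each of these sets has weight three, so $C$ meets each exactly once. Adding the last two counts and subtracting the first gives $|C\cap\{f_i,\ell_h,\ell_j\}|=1$. Summing over $i$, we obtain
\[ |C\cap\{f_1,f_2,f_3\}|+2\,|C\cap\{\ell_1,\ell_2,\ell_3\}|=3. \]
Thus $C$ always contains at least one of $f_1,f_2,f_3$. On average it contains at most one, so it always contains exactly one. Since $\Pr(e\in C)\leq1/3$, we may fix an outcome $C$ of positive probability with $e\notin C$. Without loss of generality, $f_1\in C$ and $f_2,f_3\notin C$.

Let $b\neq e,f_2$ be a point of $\ell_2$, and choose $M_u$ containing $f_1$ and $b$ as in $(*)$. Then $u\notin\{\ell_0,\ell_1,\ell_2,\ell_3\}$, so $M_u$ meets each of $R_0,\dots,R_3$ exactly once. Hence $M_u\cap Z$ consists of $f_1$, $b$ and an element of $R_3\setminus\{e,f_3\}$, and has weight three. As $f_1\in C$, it follows that $b\notin C$. We have shown that $C$ contains no point of $\ell_2$. But $M_{\ell_2}\cap Z$ is the set of points of $\ell_2$, so $C$ misses a cover, a contradiction.
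\end{proof}

The configuration used above does not fit in the Pappus graph, which needs a separate argument.

\begin{lemma}
\label{lem:pappus}
If $q=3$, then $A_G$ is not the core of a minimally nonideal clutter.
\end{lemma}
\begin{proof}
The projective plane of order three is unique and flag-transitive, so we may use coordinates in $\mathbb F_3$. Write $xy$ for the point $(x,y)$ and $[mb]$ for the line $y=mx+b$. The incidences are as follows.
\[
\begin{array}{lll}
{[00]}:\ 00,10,20 \qquad& {[01]}:\ 01,11,21 \qquad& {[02]}:\ 02,12,22\\
{[10]}:\ 00,11,22 & {[11]}:\ 01,12,20 & {[12]}:\ 02,10,21\\
{[20]}:\ 00,12,21 & {[21]}:\ 01,10,22 & {[22]}:\ 02,11,20
\end{array}
\]
Suppose that $\mathcal C$ is minimally nonideal with core $A_G$. We apply Lemma~\ref{lem:three} three times. Table~\ref{tab:steps} lists, for each step, the elements $a_i$, an element $b_i$ tied to $a_i$, a set meeting $Z$ in $\{a_i,b_i\}$, and the set $D_i$. In every row, $D_i\cap Z$ consists of $b_i$ and the two elements $a_j$ with $j\neq i$.

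\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c|c}
Step & $a_i$ & $b_i$ & Tied by & $D_i$\\
\hline
1 & $[12]$ & $10$ & $R_{10}$ & $R_{[21]}$\\
  & $22$ & $12$ & $R_{[02]}$ & $T(01,12,21)$\\
  & $01$ & $11$ & $R_{[01]}$ & $T(02,11,22)$\\
\hline
2 & $[10]$ & $02$ & $M_{[12]}$ & $M_{[22]}$\\
  & $11$ & $[02]$ & $M_{[01]}$ & $M_{22}$\\
  & $[21]$ & $00$ & $M_{[20]}$ & $W$\\
\hline
3 & $02$ & $[20]$ & $M_{[22]}$ & $M_{[21]}$\\
  & $10$ & $[01]$ & $M_{11}$ & $M_{[02]}$\\
  & $22$ & $[11]$ & $M_{20}$ & $M_{[12]}$
\end{tabular}
\caption{The three applications of Lemma~\ref{lem:three}.}
\label{tab:steps}
\end{table}

By Lemma~\ref{lem:triangle}, the following sets are heavy:
\begin{align*}
T(01,12,21)&=\{01,12,21,[02],[12],[21]\},\\
T(02,11,22)&=\{02,11,22,[01],[12],[21]\},\\
T(00,10,22)&=\{00,10,22,[02],[12],[20]\}.
\end{align*}

\emph{Step 1.} We work in $b(\mathcal C)$, so that covers and heavy sets change roles. Take the sets $M_{[10]}$, $M_{[11]}$ and $M_{[21]}$. Then $E=\emptyset$ and $Z=W\cup\{[12],22,01\}$, where
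\[ W=\{00,10,11,12,20,[10],[11],[20],[22]\}. \]
Hence $W$ is heavy in $b(\mathcal C)$, that is, $W$ is a cover of $\mathcal C$.

\emph{Step 2.} In $\mathcal C$, take $T(02,11,22)$, $R_{22}$ and $R_{[10]}$. Then $E=\{22\}$ and $Z=Y\cup\{[10],11,[21]\}$, where
\[ Y=\{00,02,22,[01],[02],[12]\}. \]
Hence $Y$ is heavy. This conclusion holds for every minimally nonideal clutter with core $A_G$, so the image of $Y$ under any automorphism of $G$ is also heavy. The map $(x,y)\mapsto(-x,y-x)$ gives the heavy set $Y'=\{00,02,10,[02],[11],[12]\}$.

\emph{Step 3.} In $\mathcal C$, take $T(00,10,22)$, $Y$ and $Y'$. Then $E=\{00,[02],[12]\}$ and $Z=X\cup\{02,10,22\}$, where
\[ X=\{00,[01],[02],[11],[12],[20]\}. \]
Hence $X$ is heavy, and so are its six images under the maps $(x,y)\mapsto(x+t,\pm y)$. Each image consists of $[01]$, $[02]$, a point $p$ of $[00]$, a line of non-zero slope through $p$, and the two lines of the other non-zero slope which miss $p$.

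To finish, let $F$ be the ten-element set consisting of $[00]$, its three points and the six lines of non-zero slope. Now put $Z=F\cup\{[01],[02]\}$, with weight one on each element of $F$ and weight three on the other two elements. The set $Z$ contains ten heavy sets: $R_{[00]}$, the three sets $R_p$ with $p$ on $[00]$, and the six images of $X$. Each element of $F$ lies in exactly four of them, so $w(D\cap Z)\geq3$ for every cover $D$. The random member given by Lemma~\ref{lem:packing} has on average at most $10/3$ elements in $F$. Hence some member $C\subseteq Z$ has $|C\cap F|\leq3$.

Consider the nine covers $M_v$ with $v\in F\setminus\{[00]\}$. Neither $[01]$ nor $[02]$ lies in any of them, each point of $F$ lies in two, and each line of $F$ lies in three. As $C$ meets all nine, $C\cap F$ consists of three lines and meets each of the nine exactly once. However, a line belongs to either none or two of $M_{[10]}$, $M_{[11]}$ and $M_{[12]}$. So $C$ cannot meet each of these three exactly once, a contradiction.
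\end{proof}

\begin{theorem}
\label{thm:notcore}
If $G$ is a biaffine graph of degree $q\geq3$, then neither $A_G$ nor $B_G$ is the core of a minimally nonideal clutter.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:large} and \ref{lem:pappus} give the result for $A_G$. If $B_G$ were the core of $\mathcal C$, then $A_G$ would be the core of $b(\mathcal C)$ by Theorem~\ref{thm:lehman}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}
Theorem~\ref{thm:main} settles Problem~\ref{prob:cgt}: besides its incidence matrix, every projective plane of order $q\geq3$ gives a fat Lehman matrix of order $2q^2$ with parameter $q-1$. In both families the parameter grows with the order, whereas thin matrices can be arbitrarily large. Our construction does not decide the following.

\begin{problem}
Is there a fixed $k\geq2$ for which there are infinitely many Lehman matrices with parameter $k$?
\end{problem}

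The smallest case is $r=3$ and $k=2$. By Corollary~\ref{cor:sporadic}, the orders $7$, $10$ and $28$ all occur.

\begin{problem}
For which $n$ is there a Lehman pair of type $(n,3,(n+2)/3;2)$?
\end{problem}

By Theorem~\ref{thm:bound}, the bound $n\geq2(k+1)^2$ for bipartite graphs is attained precisely when there is a projective plane of order $k+1$. Larger graphs, or matrices of another kind, might reach other values of $k$.

\begin{problem}
Is every positive integer the parameter of some Lehman pair?
\end{problem}

Finally, Theorem~\ref{thm:notcore} applies only to the infinite family, and its proof depends on the geometry of biaffine graphs.

\begin{problem}
Is either of the pairs in Corollary~\ref{cor:sporadic} the pair of cores of a minimally nonideal clutter and its blocker?
\end{problem}

\end{document}
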